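\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoP}{Pisier's factorization theorem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ten}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of noncommutative Maurey factorization]
{A short proof of Maurey's factorization theorem \\ for operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section*{Introduction}

A linear map $T$ from $C(K)$ into a Banach space is $(p,1)$-summing if
\[
\Big( \sum_j \|Tx_j\|^p \Big)^{1/p} \le C \, \Big\| \sum_j |x_j| \Big\|_\infty
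\]
for all finite families. Maurey \cite{Mau} showed that for every $q>p$ such a map extends to $L_q(\mu)$, for some probability measure $\mu$. Pisier \cite{P1} later found a sharper statement, from which Maurey's follows by interpolation.

\begin{theoP}
Under the assumption above, there is a probability measure $\mu$ on $K$ such that
\[
\|Tx\| \le p^{1/p} \, C \, \|x\|_\infty^{1-1/p} \, \|x\|_{L_1(\mu)}^{1/p}.
\]
\end{theoP}

Pisier's proof takes a family which almost attains the best constant and adds one more element to it. The same paper treats maps from $C^*$-algebras into Banach spaces. Junge and Parcet \cite{JP1} carried the method over to maps from noncommutative $L_s$ spaces into Banach spaces.

For operator spaces one asks for a completely bounded factorization. Junge \cite{J} showed that a completely bounded map from $\mathcal{B(H)}$ to $OH$ need not be completely $2$-summing. Junge and Lee \cite{JL} obtained a bounded factorization of such maps for every $q>2$. The general result is due to Junge and Parcet \cite{JP3}. Following them, we call $T: E \to X$ completely $(p,1)$-summing if
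\[
\pi_{p,1}^{cb}(T) = \big\| id \ten T: \ell_1 \ten_{\min} E \to \ell_p(X) \big\|_{cb} < \infty.
\]
Our purpose is to give a short proof of their theorem.

\begin{theoA}
Let $1 \le p < q < s < \infty$ and let $X$ be an operator space. Put
\[
c(p,q) = \frac{192 \, q}{q-p} \qquad \mbox{and} \qquad c(p,q,s) = \frac{704 \, q(s-p)}{q-p}.
\]
\begin{itemize}
\item[i)] Every completely $(p,1)$-summing map $T: A \to X$ on a $C^*$-algebra has the form $T(x) = v(\delta x \delta)$, where $\delta \in L_{2q}(A^{**})$ is positive of norm one and
\[
\big\| v: L_q(A^{**}) \to X \big\|_{cb} \le c(p,q) \, \pi_{p,1}^{cb}(T).
\]
\item[ii)] Every normal completely $(p,1)$-summing map $T: \M \to X^*$ on a von Neumann algebra has the form $T(x) = v(\delta x \delta)$, where $\delta \in L_{2q}(\M)$ is positive of norm one and
\[
\big\| v: L_q(\M) \to X^* \big\|_{cb} \le c(p,q) \, \pi_{p,1}^{cb}(T).
\]
\item[iii)] Let $\M$ be a von Neumann algebra and $1/q = 1/s + 1/w$. Every completely $(p,1)$-summing map $T: L_s(\M) \to X$ has the form $T(x) = v(\delta x \delta)$, where $\delta \in L_{2w}(\M)$ is positive of norm one and
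\[
\big\| v: L_q(\M) \to X \big\|_{cb} \le c(p,q,s) \, \pi_{p,1}^{cb}(T).
\]
\end{itemize}
\end{theoA}

The algebras are arbitrary, and both constants have the order of growth obtained in \cite{JP3}. The proof gives a little more than is stated there: the left and right multipliers coincide, and $\delta$ is a power of a density which does not depend on $q$.

The original argument embeds $S_q(X)$ into a sum of four weighted Haagerup tensor products. It represents this sum by freely independent copies, using the mixed-norm inequalities of \cite{JP2}, and transfers the hypothesis to the free product through QWEP and the Choi--Effros lifting theorem. The densities are then extracted from an ultraproduct. None of these steps is needed here.

Our starting point is that Pisier's extremal argument works at all matrix levels at once, if the additional element is placed in a new matrix tensor factor. For a $C^*$-algebra this produces a single state $\phi$ with
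\[
\big\| d^{1/2p} \, T(x) \, d^{1/2p} \big\|_{S_p^m(X)}^p \le C^p \, (\tr \ten \phi)(dx)
\]
for all $m$, all positive $d \in M_m$ and all $0 \le x \le 1$ in $M_m(A)$. We then apply this inequality to one Gram matrix $x = (b_i^*b_j)$ with a diagonal weight. The $b_i$ are values of the Fourier transform of an analytic function, and Plancherel's theorem gives the $L_q$ estimate.

Several ingredients are borrowed. The extremal argument is Pisier's \cite{P1}. Its combination with positive families and a differential inequality for the $L_s$ norm comes from \cite{JP1}. The inequality we need, Lemma \ref{trace}, follows for matrices from a trace inequality of Naor and Schechtman \cite{NS}; we prove it for all von Neumann algebras. Exponential weights on an auxiliary matrix factor are already used in \cite{JP3}, following Xu. Passing from the complex to the real interpolation method by a Fourier transform is a classical device, see \cite{Pe}. Finally, we use that $L_q$ is the module tensor product of two copies of $L_{2q}$, see \cite{JS,Pav}, and we include the short proof.

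In \cite{JP3}, Theorem A is deduced from the following result. For us it is a consequence of the proof of Theorem A. The mixed norms are recalled in Paragraph \ref{convex} and are used nowhere else.

\begin{theoB}
Let $1 \le t < u < t_1 \wedge t_2 \le \infty$ and let $U: Z \to L_t(\M)$ be a linear map on an operator space. Then
\[
\big\| id \ten U: S_u(Z) \to L_t(\M;S_u) \big\|_{cb} \le C \, \big\| id \ten U: \ell_{t_1}(Z) \to L_t(\M;\ell_{t_2}) \big\|_{cb},
\]
where $C$ depends only on $t$, $u$ and $t_1$.
\end{theoB}

\section{Scalar and vector-valued $L_p$ spaces}

We list the results to be quoted and put the hypothesis in the form in which it will be used. Operator spaces are complete, and $p'$ is the index conjugate to $p$.

\subsection{Noncommutative $L_p$ spaces} \label{Lp}

We use Haagerup's spaces $L_p(\M)$ with their trace functional $\tr$. See \cite{PX} for H\"older's inequality, duality and polar decomposition. Recall that $L_p(\e \M \e) = \e L_p(\M) \e$ for a projection $\e$. Recall also that if $z,h \in L_p(\M)$ satisfy $h \ge 0$ and $z^*z \le h^2$, then $z = ch$ for some $c \in \M$ with $c = c \operatorname{supp}(h)$. We shall need three further results.

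\begin{itemize}
\item[a)] \emph{Kosaki's interpolation theorem} \cite{Ko}. Let $\Delta \in L_1(\M)$ be the density of a faithful normal state. Let $1 < s \le \infty$, $0 < \theta < 1$ and $1/q = (1-\theta)/s + \theta$. Embed $L_{2s}(\M)$ in $L_2(\M)$ by $b \mapsto b \Delta^{1/2s'}$. Then the norm of $b \in L_{2s}(\M)$ in $[L_{2s}(\M), L_2(\M)]_\theta$ equals $\|b \Delta^{\theta/2s'}\|_{2q}$. In particular,
\begin{equation} \label{threelines}
\|b \Delta^{\theta/2s'}\|_{2q} \le \|b\|_{2s}^{1-\theta} \, \|b \Delta^{1/2s'}\|_2^\theta.
\end{equation}
This inequality holds for every positive $\Delta \in L_1(\M)$: normalize $\Delta$, and replace $b$ by $|b\e|$ with $\e = \operatorname{supp}(\Delta)$.

\item[b)] \emph{Stafney's lemma} \cite[Lemma 2.5]{St}. The norm in $[X_0,X_1]_\theta$ of an element of $X_0 \cap X_1$ can be computed using only finite sums $f(z) = \sum_i \varphi_i(z) b_i$. Here $b_i \in X_0 \cap X_1$, and the scalar functions $\varphi_i$ are bounded and continuous on the strip $0 \le \operatorname{Re} z \le 1$ and analytic in its interior.

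\item[c)] \emph{The generalized Powers--St{\o}rmer inequality} \cite[Appendix]{HN}. If $1 \le s < \infty$, $0 < \gamma \le 1$ and $g,h \in L_s(\M)$ are positive, then
\begin{equation} \label{PS}
\|g^\gamma - h^\gamma\|_{s/\gamma} \le \|g-h\|_s^\gamma.
\end{equation}
\end{itemize}

\subsection{Vector-valued Schatten classes}

For $1 \le p \le \infty$ and $y \in M_m \ten X$, we have Pisier's formulas \cite[Theorem 1.5 and Lemma 1.7]{P2}
\begin{align}
\|y\|_{S_p^m(X)} & = \inf_{y = azb} \|a\|_{2p} \|z\|_{M_m(X)} \|b\|_{2p}, \label{inf} \\
\|y\|_{M_m(X)} & = \sup_{\|a\|_{2p}, \|b\|_{2p} \le 1} \|ayb\|_{S_p^m(X)}, \label{sup}
\end{align}
where $a,b \in M_m$. We also use the Fubini identities from \cite[Chapters 1 and 2]{P2},
\[
S_p^m(S_p^n(X)) = S_p^{mn}(X) = S_p^n(S_p^m(X)), \qquad S_p^m(\ell_p(X)) = \ell_p(S_p^m(X)).
\]
The space $L_p(\M)$ carries its natural operator space structure, for which $S_p^m(L_p(\M)) = L_p(M_m \ten \M)$.

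Let us record three immediate consequences. First, \eqref{inf} gives, for $c \in M_m$ and $x \in X$,
\begin{equation} \label{slice}
\big\| (\tr \ten id)(cy) \big\|_X \le \|c\|_{p'} \|y\|_{S_p^m(X)}, \qquad \|c \ten x\|_{S_p^m(X)} = \|c\|_p \|x\|.
\end{equation}
Second, the unit ball of $S_p^m(X^*)$ is weak$^*$ compact, being by \eqref{inf} a continuous image of a product of three compact balls. Its norm is therefore lower semicontinuous for entrywise weak$^*$ convergence.

Third, at the cost of a factor $2$ we may require in \eqref{inf} and \eqref{sup} that $a = b$ be positive and invertible. It suffices to replace both matrices by $(aa^* + b^*b + \eps)^{1/2}$ in \eqref{inf}, and by $(a^*a + bb^* + \eps)^{1/2}$ in \eqref{sup}. A positive invertible matrix of trace one will be called a \emph{density matrix}. Taking the supremum over these, we have in particular
\begin{equation} \label{symm}
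\|y\|_{M_m(X)} \le 2 \sup_d \big\| d^{1/2p} \, y \, d^{1/2p} \big\|_{S_p^m(X)}.
\end{equation}

\subsection{Positive families}

From now on $1 \le p < q < s \le \infty$, and we set
\[
\frac1r = \frac1p - \frac1s, \qquad \frac1w = \frac1q - \frac1s, \qquad \eta = \frac{s'}{r}, \qquad \theta = \frac{s'}{w}.
\]
Thus $0 < \theta < \eta \le 1$. For $s = \infty$ we simply have $r = p$, $w = q$, $\eta = 1/p$ and $\theta = 1/q$. The letter $E$ denotes a $C^*$-algebra if $s = \infty$ and $L_s(\M)$ if $s < \infty$. In both cases $\|x\|_s$ is the norm of $S_s^m(E)$.

Given $T: E \to X$, we also write $T$ for $id_{M_m} \ten T$. For positive invertible $d \in M_m$, define
\[
T_d: S_s^m(E) \to S_p^m(X), \qquad T_d(x) = d^{1/2r} \, T(x) \, d^{1/2r}.
\]
The norm of $T_d(x)$ is always taken in $S_p^m(X)$. Let $\kappa(T)$ be the least constant such that
\begin{equation} \label{kappa}
\Big( \sum_j \|T_d(x_j)\|^p \Big)^{1/p} \le \kappa(T) \, \Big\| \sum_j x_j \Big\|_s
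\end{equation}
for all $m$, all density matrices $d \in M_m$ and all finite families of positive $x_j \in M_m \ten E$. If $\rho \in M_n$ is another density matrix, then \eqref{slice} gives, for either order of the matrix factors,
\begin{equation} \label{tensor}
\big\| T_{\rho \ten d}(\rho^{1/s} \ten x) \big\| = \big\| \rho^{1/p} \ten T_d(x) \big\| = \|T_d(x)\|.
\end{equation}

\begin{lemma} \label{positive}
We have $\kappa(T) \le 2 \, \pi_{p,1}^{cb}(T)$.
\end{lemma}

\begin{proof}
Let $x_j \in M_m \ten E$ be positive, with sum $x$. The norm of $(x_j)$ in $M_m(\ell_1 \ten_{\min} E)$ is the supremum of $\|\sum_j u_j \ten x_j\|_{M_{km}(E)}$ over all $k$ and all contractions $u_j \in M_k$. For $a,b$ in the unit ball of $S_{2s}^{km}$, the Cauchy--Schwarz inequality gives
\[
\Big\| a \Big( \sum_j u_j \ten x_j \Big) b \Big\|_s \le \big\| a (1 \ten x) a^* \big\|_s^{1/2} \, \big\| b^* (1 \ten x) b \big\|_s^{1/2} \le \|x\|_{M_m(E)}.
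\]
By \eqref{sup}, the norm of $(x_j)$ is at most $\|x\|_{M_m(E)}$. Hence, for $a$ in the unit ball of $S_{2p}^m$,
\[
\Big( \sum_j \|a \, T(x_j) \, a^*\|_{S_p^m(X)}^p \Big)^{1/p} \le \pi_{p,1}^{cb}(T) \, \|x\|_{M_m(E)}.
\]
If $\|x\|_s < 1$, the symmetric form of \eqref{inf} provides a positive invertible $c \in M_m$ with $\|c\|_{2s} \le 1$ and $\|c^{-1} x c^{-1}\|_{M_m(E)} \le 2$. Apply the last inequality to the family $(c^{-1} x_j c^{-1})$ with $a = d^{1/2r} c$.
\end{proof}

\section{Key extremal estimates}

We say that a positive functional $\phi$ on $E$ \emph{controls $T$ with constant $K$} if $\|\phi\| \le 1$ and
\begin{equation} \label{control}
\|T_d(x)\| \le K \, \|x\|_s^{1-\eta} \, \big[ (\tr \ten \phi)(d^{1/s'} x) \big]^\eta
\end{equation}
for all $m$, all positive invertible $d \in M_m$ and all positive $x \in M_m \ten E$. Both sides are homogeneous of degree $1$ in $x$ and of degree $1/r$ in $d$. In particular, it is enough to check \eqref{control} for density matrices. In this section we construct $\phi$.

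\subsection{Maps on $C^*$-algebras}

\begin{proposition} \label{Cstar}
Let $A$ be a $C^*$-algebra and let $T: A \to X$ satisfy $\kappa(T) < \infty$. Then some positive functional controls $T$ with constant $3\kappa(T)$.
\end{proposition}

\begin{proof}
Assume $\kappa(T) = 1$, and let $\tilde A$ be the unitization of $A$. For every integer $\nu \ge 1$, choose $n$, a density matrix $\rho \in M_n$, positive $x_j \in M_n(A)$ with $\sum_j x_j \le 1$, and a functional $\xi$ of norm one on $\ell_p(S_p^n(X))$, such that the real quadratic form
\[
Q_\nu(a) = \operatorname{Re} \big\langle \xi, \big( T_\rho(a^* x_j a) \big)_j \big\rangle, \qquad a \in \tilde A,
\]
satisfies $Q_\nu(1) > 1 - 1/\nu$. Applying \eqref{kappa} to the family $(\sum_i a_i^* x_j a_i)_j$, we find
\begin{equation} \label{Q}
\Big| \sum_i Q_\nu(a_i) \Big| \le \Big\| \sum_i a_i^* a_i \Big\|.
\end{equation}
Let $Q$ be the pointwise limit of $Q_\nu$ along a free ultrafilter. It is a quadratic form which satisfies \eqref{Q}, and $Q(1) = 1$.

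For either choice of sign, the finite sums $\sum_i (a_i^* a_i \mp Q(a_i) 1)$ form a convex cone of self-adjoint elements. By \eqref{Q}, it is disjoint from the open cone of negative invertible elements. The Hahn--Banach theorem gives states $\psi_+$ and $\psi_-$ on $\tilde A$ with
\[
-\psi_-(a^*a) \le Q(a) \le \psi_+(a^*a).
\]
Thus $P(a) = \psi_+(a^*a) - Q(a)$ is a nonnegative quadratic form with $P(1) = 0$. Since $P^{1/2}$ is a real seminorm vanishing at $1$, we have $P(a) = P(\lambda - a)$ for real $\lambda$. Therefore
\begin{equation} \label{lower}
Q(a) \ge \psi_+(a^*a) - (\psi_+ + \psi_-) \big( |\lambda - a|^2 \big), \qquad \lambda \in \R.
\end{equation}
We claim that the restriction to $A$ of $\phi = \frac13 (2\psi_+ + \psi_-)$ controls $T$.

Let $0 \le x \le 1$ in $M_m(A)$ and let $d \in M_m$ be a density matrix. After a unitary conjugation, $d = \operatorname{diag}(d_k)$. Put $c = (1-x)^{1/2} \in M_m(\tilde A)$. Regard $c$, $x$ and the $x_j$ as elements of $M_m \ten M_n \ten \tilde A$. Then $x$ and the $c x_j c$ are positive elements of $M_{mn}(A)$, and their sum is at most $x + c^2 = 1$. By \eqref{kappa} and \eqref{tensor},
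\[
\|T_d(x)\|^p + \sum_j \|T_{d \ten \rho}(c x_j c)\|^p \le 1.
\]
On the other hand,
\[
(\tr_{M_m} \ten id) \big( d^{1/p'} \, T_{d \ten \rho}(c x_j c) \big) = \sum_{k,l} d_k \, T_\rho(c_{lk}^* \, x_j \, c_{lk}).
\]
We use \eqref{slice}, pair with $\xi$ and pass to the limit in $\nu$. This gives
\[
\sum_{k,l} d_k \, Q(c_{lk}) \le \big( 1 - \|T_d(x)\|^p \big)^{1/p} \le 1 - \frac1p \|T_d(x)\|^p.
\]
To bound the same sum from below, apply \eqref{lower} to $c_{lk}$, with $\lambda = 1$ if $l = k$ and $\lambda = 0$ otherwise. Since $c^2 = 1-x$ and $(1-c)^2 \le x$, we get
\begin{align*}
\sum_{k,l} d_k \, Q(c_{lk}) & \ge (\tr \ten \psi_+)(d c^2) - \big( \tr \ten (\psi_+ + \psi_-) \big) \big( d (1-c)^2 \big) \\
& \ge 1 - 3 \, (\tr \ten \phi)(dx).
\end{align*}
Hence $\|T_d(x)\|^p \le 3p \, (\tr \ten \phi)(dx)$. As $(3p)^{1/p} \le 3$, this is \eqref{control} for $\|x\|_\infty = 1$.
\end{proof}

\subsection{Maps on $L_s$ spaces}

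For finite $s$ the extremal family need not be modified. We only have to know how much the norm of its sum grows when an element is added. This paragraph is not needed for parts i) and ii) of Theorem A.

\begin{lemma} \label{trace}
If $1 < s < \infty$ and $h,k \in L_s(\M)$ are positive, then
\[
\|h + k/s\|_s^s \le \|h\|_s^s + 11 \max \big\{ \tr(h^{s-1}k), \, \|k\|_s^s \big\}.
\]
\end{lemma}

\begin{proof}
By homogeneity, assume that the maximum is $1$. Put $g = h + k/s$. The inequalities of H\"older and Young give
\[
\|g\|_s^s = \tr(g^{s-1}h) + \frac1s \tr(g^{s-1}k) \le \frac{1}{s'} \|g\|_s^s + \frac1s \|h\|_s^s + \frac1s \tr(g^{s-1}k).
\]
It therefore suffices to show that $\tr(g^{s-1}k) \le 11$.

Let $b = k^{1/2}$, and write $(s-1)/2 = n + \gamma$ with $n \ge 0$ an integer and $0 < \gamma \le 1$. Our normalization and \eqref{threelines}, with $\Delta = h^s$, show that
\[
\|h^\alpha b\|_{2s/(2\alpha+1)} \le 1 \qquad \mbox{for} \quad 0 \le \alpha \le n + \gamma.
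\]
For integers $0 \le l \le n$, the identity $g^l - h^l = \sum_{i=0}^{l-1} g^i (g-h) h^{l-1-i}$ yields
\[
g^{\gamma+l} b = h^{\gamma+l} b + (g^\gamma - h^\gamma) \, h^l b + \frac1s \sum_{i=0}^{l-1} (g^{\gamma+i} b) \, b \, (h^{l-1-i} b).
\]
Let $N_l$ be the norm of $g^{\gamma+l} b$ in $L_{2s/(2\gamma+2l+1)}(\M)$. By \eqref{PS} and H\"older's inequality, $N_l \le 2 + \frac1s \sum_{i<l} N_i$. Induction gives $N_l \le 2(1 + 1/s)^l$. Since $2n < s$, we conclude that
\[
\tr(g^{s-1}k) = N_n^2 \le 4 (1 + 1/s)^{s} < 11. \qedhere
\]
\end{proof}

\begin{proposition} \label{Ls}
Let $s < \infty$ and let $T: L_s(\M) \to X$ satisfy $\kappa(T) < \infty$. Then some positive functional controls $T$ with constant $11 s \, \kappa(T)$.
\end{proposition}

\begin{proof}
Assume $\kappa(T) = 1$. For every $\nu \ge 1$, choose $n$, a density matrix $\rho \in M_n$ and positive $x_j \in L_s(M_n \ten \M)$ such that $h = \sum_j x_j$ has norm one and $\sum_j \|T_\rho(x_j)\|^p > 1 - 1/\nu$. The functionals
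\[
\phi_\nu(y) = \tr \big( h^{s-1} (\rho^{1/s} \ten y) \big), \qquad y \in L_s(\M),
\]
are positive and contractive. Let $\phi$ be their weak$^*$ limit along a free ultrafilter.

Let $d \in M_m$ be a density matrix and let $x \in L_s(M_m \ten \M)$ be positive. In $L_s(M_m \ten M_n \ten \M)$, consider the family consisting of the $d^{1/s} \ten x_j$ and of $\frac1s \rho^{1/s} \ten x$. Its sum $g$ satisfies $\|g\|_s \ge 1$, so $\|g\|_s^p \le \|g\|_s^s$. Apply \eqref{kappa} with the density matrix $d \ten \rho$, and then \eqref{tensor} and Lemma \ref{trace}:
\[
1 - \frac1\nu + s^{-p} \|T_d(x)\|^p \le \|g\|_s^s \le 1 + 11 \max \big\{ (\tr \ten \phi_\nu)(d^{1/s'}x), \, \|x\|_s^s \big\}.
\]
With $L = (\tr \ten \phi)(d^{1/s'}x)$, we obtain in the limit
\[
\|T_d(x)\| \le 11 s \, \max \big\{ L, \|x\|_s^s \big\}^{1/p}.
\]
If $L > 0$, rescale $x$ so that $L = \|x\|_s^s$. The inequality is then \eqref{control}, because $1/p = (1-\eta)/s + \eta$. If $L = 0$, apply it to $\eps x$ and let $\eps \to 0$. Since $s > p$, we get $T_d(x) = 0$.
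\end{proof}

\section{Maurey's factorization and convex maps}

\subsection{Maurey's factorization}

It remains to convert \eqref{control} into an $L_q$ estimate. The argument is the same for finite and infinite $s$.

\begin{proposition} \label{Lq}
Let $1 \le p < q < s \le \infty$ and let $D \in L_1(\M)$ be positive with $\tr D = 1$. Suppose that $\phi = \tr(D^{1/s'} \cdot)$ controls $T: L_s(\M) \to X$ with constant $K$. Then, for all $m$ and all $x \in M_m \ten L_s(\M)$,
\[
\|T(x)\|_{M_m(X)} \le \frac{32 K \eta}{\eta - \theta} \, \big\| D^{1/2w} x D^{1/2w} \big\|_{M_m(L_q(\M))}.
\]
\end{proposition}

\begin{proof}
Assume $K = 1$. Fix a density matrix $d \in M_m$ and put
\[
\RR = M_m \ten \M, \qquad \Delta = d \ten D, \qquad Y = S_p^m(X), \qquad F = T_d: L_s(\RR) \to Y.
\]
We shall prove that
\begin{equation} \label{goal}
\|F(x)\| \le \frac{16 \eta}{\eta - \theta} \, \big\| \Delta^{1/2w} x \Delta^{1/2w} \big\|_q \qquad \mbox{for all } x \in L_s(\RR).
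\end{equation}
This suffices. Indeed, applied to $d^{1/2s} x d^{1/2s}$ it reads
\[
\big\| d^{1/2p} \, T(x) \, d^{1/2p} \big\|_{S_p^m(X)} \le \frac{16 \eta}{\eta - \theta} \, \big\| d^{1/2q} \big( D^{1/2w} x D^{1/2w} \big) d^{1/2q} \big\|_q,
\]
and we conclude by \eqref{sup} and \eqref{symm}. For $b \in L_{2s}(\RR)$ write $\|b\|_\Delta = \|b \Delta^{1/2s'}\|_2$, and note that $\|b\|_\Delta \le \|b\|_{2s}$.

\medskip

\noindent \emph{Step 1. Gram matrices.} Let $b_1, \ldots, b_k \in L_{2s}(\RR)$ and $\sigma_1, \ldots, \sigma_k > 0$. The matrix $(b_i^* b_j)$ is positive and has the same $L_s$ norm as $\sum_i b_i b_i^*$. Apply \eqref{control} to it, with the weight $\operatorname{diag}(\sigma_i^{s'}) \ten d$:
\begin{equation} \label{gram}
\Big\| \Big( (\sigma_i \sigma_j)^{\eta/2} F(b_i^* b_j) \Big)_{i,j} \Big\|_{S_p^k(Y)} \le \Big\| \sum_i b_i b_i^* \Big\|_s^{1-\eta} \Big( \sum_i \sigma_i \|b_i\|_\Delta^2 \Big)^\eta.
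\end{equation}
Taking $k = 2$ and letting $\sigma_2 \to \infty$, we see that $F(b_1^* b_2) = F(b_2^* b_1) = 0$ whenever $\|b_2\|_\Delta = 0$. Every element of $L_s(\RR)$ is a product of two elements of $L_{2s}(\RR)$. Hence $F(x) = F(\e x \e)$, where $\e = \operatorname{supp}(\Delta)$. Replacing $\RR$ by $\e \RR \e$, we may assume that $\Delta$ is faithful.

Now let $b = \sum_i \lambda_i b_i$ with $\lambda_i \ge 0$, and put $\mu_i = \lambda_i \sigma_i^{-\eta/2}$. The rank one matrix $(\mu_i \mu_j)$ has norm $\sum_i \mu_i^2$ in $S_{p'}^k$. Pairing it with the matrix in \eqref{gram}, we obtain from \eqref{slice}
\begin{equation} \label{sum}
\|F(b^*b)\| \le \Big( \sum_i \lambda_i^2 \sigma_i^{-\eta} \Big) \, \Big\| \sum_i b_i b_i^* \Big\|_s^{1-\eta} \Big( \sum_i \sigma_i \|b_i\|_\Delta^2 \Big)^\eta.
\end{equation}

\medskip

\noindent \emph{Step 2. Plancherel's theorem.} We claim that
\begin{equation} \label{square}
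\|F(b^*b)\| \le \frac{4\eta}{\eta - \theta} \, \|b \Delta^{1/2w}\|_{2q}^2 \qquad \mbox{for all } b \in L_{2s}(\RR).
\end{equation}
Let $\|b \Delta^{1/2w}\|_{2q} < 1$. By a) and b) of Paragraph \ref{Lp}, there is a bounded continuous function $f$ on the strip, analytic in its interior and with values in a finite-dimensional subspace of $L_{2s}(\RR)$, such that
\[
f(\theta) = b, \qquad \|f(i\tau)\|_{2s} \le 1, \qquad \|f(1+i\tau)\|_\Delta \le 1 \qquad (\tau \in \R).
\]
Put $g = \omega f$, where $\omega(z) = 4\theta^2/(z+\theta)^2$. We have $\omega(\theta) = 1$ and
\[
\frac{1}{2\pi} \int_\R |\omega(1+i\tau)|^2 \, d\tau \le \frac{1}{2\pi} \int_\R |\omega(i\tau)|^2 \, d\tau = 4\theta.
\]
By Cauchy's theorem, the continuous function
\[
\beta(t) = \frac{1}{2\pi} \int_\R g(\alpha + i\tau) \, e^{-(\alpha + i\tau)t} \, d\tau
\]
does not depend on $\alpha \in [0,1]$. In particular it is $O(\min\{1, e^{-t}\})$. Fourier inversion for $\alpha = \theta$ gives
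\[
b = \int_\R e^{\theta t} \beta(t) \, dt.
\]
Plancherel's theorem for $\alpha = 0$ and $\alpha = 1$, applied to the finitely many coordinates of $g$, gives
\begin{align*}
\Big\| \int_\R \beta(t) \beta(t)^* \, dt \Big\|_s & = \frac{1}{2\pi} \Big\| \int_\R g(i\tau) g(i\tau)^* \, d\tau \Big\|_s \le 4\theta, \\
\int_\R (1 + e^{2t}) \|\beta(t)\|_\Delta^2 \, dt & = \frac{1}{2\pi} \int_\R \big( \|g(i\tau)\|_\Delta^2 + \|g(1+i\tau)\|_\Delta^2 \big) \, d\tau \le 8\theta.
\end{align*}
Let $t_j$ run over $\eps \mathbb{Z} \cap [-R,R]$, and use \eqref{sum} with
\[
b_j = \sqrt\eps \, \beta(t_j), \qquad \lambda_j = \sqrt\eps \, e^{\theta t_j}, \qquad \sigma_j = 1 + e^{2t_j}.
\]
Let $\eps \to 0$ and then $R \to \infty$. All limits are taken in finite-dimensional spaces, and we obtain
\[
\|F(b^*b)\| \le 8\theta \int_\R \frac{e^{2\theta t}}{(1 + e^{2t})^\eta} \, dt \le 8\theta \Big( \frac{1}{2\theta} + \frac{1}{2(\eta - \theta)} \Big) = \frac{4\eta}{\eta - \theta}.
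\]
This proves \eqref{square}.

\medskip

\noindent \emph{Step 3. Polarization.} Since $\Delta$ is faithful, $L_{2s}(\RR) \Delta^{1/2w}$ is dense in $L_{2q}(\RR)$. By \eqref{square} and polarization, the formula
\[
B \big( a \Delta^{1/2w}, b \Delta^{1/2w} \big) = F(a^*b)
\]
extends to a sesquilinear map $B: L_{2q}(\RR) \times L_{2q}(\RR) \to Y$ with $\|B\| \le 16\eta/(\eta - \theta)$. It satisfies $B(y,cz) = B(c^*y,z)$ for $c \in \RR$.

We claim that $B(y,z)$ depends only on $y^*z$. Suppose that $y_1^* z_1 = y_2^* z_2$. Put $h = (z_1^* z_1 + z_2^* z_2)^{1/2}$ and write $z_i = c_i h$, where $c_i \in \RR$ and $c_i = c_i \operatorname{supp}(h)$. Then $(y_1^* c_1 - y_2^* c_2) h = 0$, so $y_1^* c_1 = y_2^* c_2$. Consequently
\[
B(y_1,z_1) = B(c_1^* y_1, h) = B(c_2^* y_2, h) = B(y_2,z_2).
\]
By polar decomposition, $y^*z$ is a product of two elements of $L_{2q}(\RR)$ of norm $\|y^*z\|_q^{1/2}$. Thus $\|B(y,z)\| \le \|B\| \, \|y^*z\|_q$. This gives \eqref{goal} for $x = a^*b$, and hence for all $x$.
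\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume $T \neq 0$. A functional controlling $T$ is then nonzero, and it still controls $T$ after we normalize it to have norm one. We first show that Proposition \ref{Lq} applies in each of the three cases.

i) Let $\phi$ be given by Proposition \ref{Cstar}. It is a normal state on $\M = A^{**}$, with density $D$. By Kaplansky's theorem, every positive contraction of $M_m(A^{**})$ is a weak$^*$ limit of positive contractions of $M_m(A)$. The norm of $S_p^m(X^{**})$ is weak$^*$ lower semicontinuous, so $\phi$ controls $T^{**}: \M \to X^{**}$ with constant $K = 3\kappa(T)$. Apply Proposition \ref{Lq} to $T^{**}$ and restrict the conclusion to $E = A$.

ii) Let $\phi$ be given by Proposition \ref{Cstar} for $E = \M$, and split it into its normal and singular parts, $\phi = \phi_{\rm nor} + \phi_{\rm sin}$. Every nonzero projection dominates a nonzero projection on which $\phi_{\rm sin}$ vanishes \cite[Theorem III.3.8]{T}. Hence there is a net of projections $\e_\lambda \uparrow 1$ with $\phi_{\rm sin}(\e_\lambda) = 0$. Apply \eqref{control} to $\e_\lambda x \e_\lambda$. The singular part contributes nothing, and $T(\e_\lambda x \e_\lambda) \to T(x)$ weak$^*$ because $T$ is normal. By lower semicontinuity, $\phi_{\rm nor}$ controls $T$ with constant $K = 3\kappa(T)$. Let $D$ be its normalized density.

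iii) Let $\phi$ be given by Proposition \ref{Ls}, with $K = 11 s \, \kappa(T)$. By duality, $\phi = \tr(D^{1/s'} \cdot)$ for some positive $D \in L_1(\M)$ of trace one.

In all three cases put $\delta = D^{1/2w}$ and $\e = \operatorname{supp}(D)$. By Proposition \ref{Lq}, the map $\delta x \delta \mapsto T(x)$ is well defined and completely bounded on $\delta E \delta \subset L_q(\M)$. This subspace is dense in $\e L_q(\M) \e$. Indeed, if $y \in L_{q'}(\M)$ annihilates it, then $\delta y \delta = 0$, and so $\e y \e = 0$. Extend the map by continuity and compose it with the complete contraction $y \mapsto \e y \e$. We obtain a map $v$ on $L_q(\M)$, with values in the target space of $T$, such that $T(x) = v(\delta x \delta)$ and
\[
\|v\|_{cb} \le \frac{32 K \eta}{\eta - \theta} = 32 K \, \frac{q}{q-p} \Big( 1 - \frac ps \Big).
\]
Lemma \ref{positive} now gives the stated constants.
\end{proof}

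\subsection{Application to convex maps} \label{convex}

We follow the conventions of \cite{JP3}. Let $t \le u$ and $1/\mu = 1/t - 1/u$. The norm of an element of $L_t(\M;S_u)$ is the infimum of $\|a\|_{2\mu} \|y\|_u \|b\|_{2\mu}$ over its factorizations $ayb$, with $a,b \in L_{2\mu}(\M)$ and $y \in S_u(L_u(\M))$. The space $L_t(\M;\ell_u)$ is defined in the same way, with $y \in \ell_u(L_u(\M))$. The operator space structures are determined by $S_t^m(L_t(\M; \cdot \,)) = L_t(M_m \ten \M; \cdot \,)$.

\begin{proof}[Proof of Theorem B]
By homogeneity, assume that the cb-norm on the right is less than $1$. Put $(p,q,s) = (t_1',u',t')$, so that $1/r = 1/t - 1/t_1$ and $1/w = 1/t - 1/u$. Let $X = (Z^{\rm op})^*$. With the trace bracket, $S_\alpha^m(Z)^* = S_{\alpha'}^m(X)$ for $1 \le \alpha \le \infty$, see \cite[Chapter 1]{P2}. Let $T: L_s(\M) \to X$ be the transpose of $U$. It is normal if $s = \infty$.

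We first show that $\kappa(T) \le 1$. Let $d \in M_m$ be a density matrix, let $x_j \in L_s(M_m \ten \M)$ be positive with sum $x$, and let $(z_j)$ lie in the unit ball of $\ell_{t_1}(S_{t_1}^m(Z))$. By \eqref{inf}, $(d^{1/2r} z_j d^{1/2r})$ lies in the unit ball of $S_t^m(\ell_{t_1}(Z))$. Its image under $U$ therefore has the form $(a y_j b)$. Here $(y_j)$ lies in the unit ball of $\ell_{t_2}(L_{t_2})$, and $a,b$ lie in the unit ball of $L_{2\mu}(M_m \ten \M)$, with $1/\mu = 1/t - 1/t_2$.

For positive $h_j$ we have $\|(h_j)\|_{\ell_\alpha(L_\alpha)} \le \|\sum_j h_j\|_\alpha$, as one sees by taking the diagonal of the matrix $(h_i^{1/2} h_j^{1/2})$. With $\alpha = t_2'$, this and the Cauchy--Schwarz inequality give
\begin{align*}
\Big| \sum_j \langle T_d(x_j), z_j \rangle \Big| = \Big| \sum_j \tr(x_j a y_j b) \Big| & \le \big\| (b x_j a) \big\|_{\ell_\alpha(L_\alpha)} \\
& \le \|b x b^*\|_\alpha^{1/2} \, \|a^* x a\|_\alpha^{1/2} \le \|x\|_s.
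\end{align*}
Thus $\kappa(T) \le 1$.

The proof of Theorem A uses the summing hypothesis only through $\kappa(T)$. Hence $T(x) = v(\delta x \delta)$, where $\|\delta\|_{2w} = 1$ and $\|v\|_{cb} \le C(t,u,t_1)$. Transposing, we get $U(z) = \delta V(z) \delta$ with $V: Z \to L_u(\M)$ and $\|V\|_{cb} \le \|v\|_{cb}$.

It remains to see that $y \mapsto \delta y \delta$ is a complete contraction from $W = S_u(L_u(\M))$ to $L_t(\M;S_u)$. By \eqref{inf}, an element of the open unit ball of $S_t^m(W)$ can be written as $ayb$, with $a,b$ in the unit ball of $S_{2w}^m$ and $y$ in the unit ball of $S_u^m(W)$. Its image $(a \ten \delta) \, y \, (b \ten \delta)$ lies in the unit ball of $L_t(M_m \ten \M; S_u)$ by definition. In view of \eqref{sup}, this proves the theorem.
\end{proof}

\end{document}
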